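\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\title{Morphisms determined by arbitrary objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Image}{\operatorname{Im}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\id}{\operatorname{id}\nolimits}
\newcommand{\cf}{\operatorname{cf}\nolimits}
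\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lto}{\longrightarrow}
\def\a{\alpha}
\def\e{\varepsilon}
\def\p{\phi}
\def\la{\lambda}
\def\La{\Lambda}
\def\A{{\mathsf A}}
\def\C{{\mathsf C}}
\def\G{{\mathsf G}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cU{{\mathcal U}}
\def\bbF{{\mathbb F}}
\def\bbQ{{\mathbb Q}}
\def\bbZ{{\mathbb Z}}

\begin{document}

\begin{abstract}
  Krause proved that every submodule of $\Hom(\C,Y)$ is realised by a
  right minimal and right $\C$-determined morphism when $\C$ is a set
  of finitely presented objects in a locally finitely presented
  additive category. We show that this property characterises the
  finitely presented objects, and we find all sets $\C$ having it in
  any accessible additive category with filtered colimits. For an
  arbitrary set $\C$ we realise all submodules satisfying a closure
  condition. No other submodule occurs when $\C$ consists of
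  $\aleph_n$-presentable objects. Without a bound on $\C$ this last
  assertion is independent of ZFC, relative to a strongly compact
  cardinal.
\end{abstract}

\maketitle

\section*{Introduction}

A set $\C$ of objects in an additive category $\A$ assigns to each
morphism $\a\colon X\to Y$ the submodule $\Image\Hom_\A(\C,\a)$ of
$\Hom_\A(\C,Y)$. Auslander calls $\a$ right $\C$-determined when this
submodule decides which morphisms factor through $\a$. For a single
finitely presented module he proved that every submodule arises from
such a morphism, which can be taken right minimal
\cite[Theorem~I.3.19]{Au}. Krause extended this to any set of finitely
presented objects in a locally finitely presented additive category,
and observed that it fails for the abelian group $\bbQ$
\cite[Theorem~1.1, Proposition~3.1]{Kr}.

In this note we remove the finiteness assumptions on $\A$ and on
$\C$. There are two questions:
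\begin{itemize}
\item[--] For which sets $\C$ does \emph{every} submodule arise?
\item[--] For an arbitrary set $\C$, \emph{which} submodules arise?
\end{itemize}

Theorem~\ref{th:main} answers the first question in every accessible
additive category with filtered colimits. In particular, Krause's
hypothesis on $\C$ is necessary as well as sufficient. The same theorem
constructs, for any $\C$, a morphism for each submodule that is
\emph{closed}. By Theorem~\ref{th:closed} these are the only submodules
that arise from right minimal morphisms, provided that $\C$ is not too
large or that a mild set-theoretic hypothesis holds.
Theorem~\ref{th:large} shows that some such proviso is needed.

The existence proof belongs to a line of work on covers that begins
with Enochs \cite{En} and Bican, El Bashir and Enochs \cite{BEE}, and
was carried to Grothendieck categories in \cite{EB} and to locally
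presentable additive categories in \cite{Kr12,PR}. We give a version
that needs no cokernels.

The closest precursor of the converse statements is the work of
\v{S}aroch \cite{Sa}. He used tree modules to show that right almost
split morphisms in locally finitely presented additive categories end
at finitely presented objects, which settled the conjecture in
\cite{Kr}. He also applied them to morphisms determined by other
modules, in particular countably presented ones \cite[\S5]{Sa}. We
adapt his construction in Section~\ref{se:trees}. A different method,
which extracts ultrafilters from a right minimal morphism, is developed
in Section~\ref{se:ultra}.

For modules, the second question is tied to $\la$-pure-injectivity.
Cort\'es-Izurdiaga and \v{S}aroch proved that $\la$-pure-injective
modules are pure-injective when $\la=\aleph_1$, and for all $\la$ when
$0^\sharp$ does not exist \cite{CS}. They suggested that
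$\la=\aleph_n$ should need no hypothesis \cite[\S4]{CS}.
Corollary~\ref{co:pinj} confirms this, and it weakens the hypothesis
for general $\la$. The last section extends \v{S}aroch's theorem to all
Grothendieck categories.

\section{Closed submodules}

\subsection*{The setting}
Throughout, $\A$ is an additive category that has filtered colimits
and is \emph{accessible} \cite{AR}. Thus there are a regular cardinal
$\la$ and a set of $\la$-presentable objects such that every object is
a $\la$-filtered colimit of objects from this set. It follows that $\A$
has coproducts and that each object is $\la'$-presentable for all
sufficiently large regular $\la'$. Examples are the locally finitely
presented additive categories, the Grothendieck categories, and all
other locally presentable additive categories. Regular cardinals are
infinite.

Let $\C$ be a set of objects, viewed as a full subcategory. A
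\emph{$\C$-module} is an additive functor $\C^\op\to\Ab$, and
$\Hom_\A(\C,Y)$ is the restriction of $\Hom_\A(-,Y)$ to $\C$. We say
that $\a\colon X\to Y$ \emph{realises} a submodule
$H\subseteq\Hom_\A(\C,Y)$ if $\Image\Hom_\A(\C,\a)=H$ and every
$f\colon T\to Y$ with $\Image\Hom_\A(\C,f)\subseteq H$ factors through
$\a$. The morphisms realising some submodule are Auslander's
\emph{right $\C$-determined} morphisms. As usual, $\a$ is \emph{right
  minimal} if $\a u=\a$ forces $u\in\End_\A(X)$ to be invertible.

Define subfunctors of $\Hom_\A(-,Y)$ by
\[S_\a=\Image\Hom_\A(-,\a)\qquad\text{and}\qquad
  S_H(T)=\{f\colon T\to Y\mid \Image\Hom_\A(\C,f)\subseteq H\}.\]
We have $S_H|_\C=H$. Therefore $\a$ realises $H$ if and only if
$S_\a=S_H$.

Let $D$ be a directed poset. A subfunctor $S\subseteq\Hom_\A(-,Y)$ is
\emph{$D$-closed} if a morphism $\colim_{d\in D}T_d\to Y$ belongs to
$S$ whenever its restrictions to all $T_d$ do. Equivalently, $S$ takes
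colimits over $D$ to limits. We call $S$ \emph{closed} if this holds
for all $D$, and we call $H$ \emph{closed} if $S_H$ is closed. An
explicit form of this condition is given in Lemma~\ref{le:explicit}.
If $\C$ consists of $\la$-presentable objects, then $S_H$ is
$D$-closed for every $\la$-directed $D$.

\subsection*{The results}
An object $C$ is \emph{weakly finitely presented} if every morphism
from $C$ to a filtered colimit factors through one of its terms. It is
\emph{small} if every morphism from $C$ to a coproduct factors through
a finite subcoproduct.

\begin{theorem}\label{th:main}
  Let $\A$ be an accessible additive category with filtered colimits
  and let $\C$ be any set of objects. Each closed submodule of
  $\Hom_\A(\C,Y)$ is realised by a right minimal morphism, which is
  unique up to isomorphism. Moreover, the following are equivalent:
  \begin{enumerate}
  \item For all $Y$, every submodule of $\Hom_\A(\C,Y)$ is realised by
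    a right minimal morphism.
  \item For all $Y$, every submodule of $\Hom_\A(\C,Y)$ is realised by
    some morphism.
  \item Every object in $\C$ is weakly finitely presented.
  \end{enumerate}
  When $\A$ is locally finitely presented or a Grothendieck category,
  they hold if and only if every object in $\C$ is finitely presented.
\end{theorem}

Next we consider one submodule at a time. A stationary subset $\Sigma$
of a regular cardinal $\nu$ is \emph{non-reflecting} if $\Sigma\cap t$
is non-stationary in $t$ for each $t<\nu$ of uncountable cofinality. We
shall refer to the following statement.
\begin{itemize}
\item[(NR)] For each regular $\theta$ there are arbitrarily large
  regular cardinals having a non-reflecting stationary subset that
  consists of ordinals of cofinality $\theta$.
\end{itemize}
It involves no cardinal arithmetic, and it follows from Jensen's
principle $\square_\kappa$ for a proper class of cardinals $\kappa$.
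Thus it holds when $V=L$, and more generally when there is no inner
model with a Woodin cardinal \cite{JS,SZ}.

\begin{theorem}\label{th:closed}
  A submodule of $\Hom_\A(\C,Y)$ is realised by a right minimal
  morphism if and only if it is closed, in each of the following
  cases:
  \begin{enumerate}
  \item The objects in $\C$ are small.
  \item The objects in $\C$ are $\aleph_n$-presentable for some fixed
    $n<\omega$.
  \item $\A=\Mod\La$ for a countable ring $\La$, and the modules in
    $\C$ have cardinality at most $\beth_\beta$ for some fixed
    $\beta<\omega_1$.
  \item The set $\C$ is arbitrary and \textup{(NR)} holds.
  \end{enumerate}
\end{theorem}

\begin{theorem}\label{th:large}
  Let $\la$ be a strongly compact cardinal. Then there are a ring $\La$,
  a set $\C$ of $\la$-presentable $\La$-modules, and a submodule of
  some $\Hom_\La(\C,Y)$ that is realised by a right minimal morphism
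  but is not closed. This remains true in every ccc forcing extension,
  in particular in one where $\la=2^{\aleph_0}$.
\end{theorem}

So the criterion for arbitrary $\C$ is independent of ZFC, assuming the
consistency of a strongly compact cardinal. Under the same assumption,
$\aleph_n$ cannot be replaced by $2^{\aleph_0}$ in (2), and
countability cannot be omitted in (3). The three theorems are proved in
Sections~\ref{se:trees}, \ref{se:ultra} and \ref{se:pinj},
respectively.

\begin{remark}
  Right minimality is not needed in case (1) of
  Theorem~\ref{th:closed}; see Corollary~\ref{co:small}. Our proof of
  the other cases does use it. We also do not determine the least size
  of the objects in $\C$ at which the criterion can consistently fail.
\end{remark}

\subsection*{Recognising closed submodules}

\begin{lemma}\label{le:explicit}
  Let $\A$ be locally finitely presented, and let $\mathfrak I$ be the
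  ideal of morphisms in $\C$ that factor through a finitely presented
  object of $\A$. Then $H$ is closed if and only if no non-zero element
  of $\Hom_\A(\C,Y)/H$ is annihilated by $\mathfrak I$.
\end{lemma}
\begin{proof}
  Let $H$ be closed, and suppose that $f\colon C\to Y$ satisfies
  $fg\in H$ for all $g\colon C'\to C$ in $\mathfrak I$. Write $C$ as a
  filtered colimit of finitely presented objects. The restrictions of
  $f$ to these lie in $S_H$. Hence $f\in S_H(C)=H(C)$.

  Conversely, let $f\colon\colim T_d\to Y$ have all its restrictions in
  $S_H$, and let $c\colon C\to\colim T_d$ with $C\in\C$. For
  $g\colon C'\to C$ in $\mathfrak I$ the morphism $cg$ factors through
  some $T_d$, so $fcg\in H$. The condition gives $fc\in H$. Thus
  $f\in S_H$.
\end{proof}

\begin{example}
  Let $\A=\Ab$ and let $C$ be $\bbQ$ or the group of $p$-adic integers.
  Then $\mathfrak I=0$. By Theorem~\ref{th:closed}, no proper submodule
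  of any $\Hom_\bbZ(C,Y)$ is realised by a right minimal morphism. The
  case $C=Y=\bbQ$ is the example from \cite[\S3]{Kr}.
\end{example}

\begin{lemma}\label{le:wfp}
  If $\A$ is locally finitely presented or a Grothendieck category,
  then each weakly finitely presented object $C$ is finitely presented.
\end{lemma}
\begin{proof}
  In the first case $\id_C$ factors through a finitely presented
  object. In the second case, let $C\to T_d$ become zero in a directed
  colimit. Then $C$ is the directed union of the kernels of the
  composites $C\to T_{d'}$ with $d'\geq d$. Since $\id_C$ factors
  through one of these kernels, one of the composites vanishes.
\end{proof}

\begin{example}
  In general the two notions differ. The abelian groups $M$ with
  $\bigcap_n p^nM=0$ form a locally $\aleph_1$-presentable category in
  which colimits are quotients of the usual ones. Thus $\bbZ$ is weakly
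  finitely presented. It is not finitely presented, because the chain
  $\bbZ\xrightarrow{p}\bbZ\xrightarrow{p}\cdots$ has colimit zero.
\end{example}

\section{Projective covers}

\subsection*{Existence of covers}
Let $F\colon\A^\op\to\Ab$ be an additive functor. A \emph{pair} $(T,y)$
consists of an object $T$ and an element $y\in F(T)$. A morphism
$(T,y)\to(T',y')$ is a morphism $u\colon T\to T'$ with $F(u)y'=y$. A
pair is a \emph{projective cover} of $F$ if every pair admits a
morphism to it and all its endomorphisms are invertible. For instance,
$(X,\a)$ is a projective cover of $S\subseteq\Hom_\A(-,Y)$ if and only
if $S=S_\a$ and $\a$ is right minimal.

For locally finitely presented categories the next result is contained
in \cite[Theorem~2.2]{Kr}. The idea of factoring out a pure subobject
comes from \cite{BEE,EB}, and the first and last steps of the proof
follow \cite{En}.

\begin{theorem}\label{th:cover}
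  Every additive functor $F\colon\A^\op\to\Ab$ that takes filtered
  colimits to limits has a projective cover.
\end{theorem}

We recall some standard facts. Let $\A$ be $\la$-accessible and let
$\G$ be a representative set of $\la$-presentable objects. The functor
$h\colon T\mapsto\Hom_\A(\G,T)$ into $\G$-modules is fully faithful and
preserves $\la$-filtered colimits. A module $M$ is isomorphic to some
$hT$ if and only if each morphism from a $\la$-presentable module to
$M$ factors through a representable one; see \cite[Chapter~2]{AR} and
\cite[Proposition~1.2]{Po}.

A submodule $P\subseteq M$ is \emph{$\la$-pure} if each system of fewer
than $\la$ linear equations with constants in $P$ that is solvable in
$M$ is solvable in $P$. Equivalently, each morphism from a
$\la$-presentable module to $M/P$ lifts to $M$. Adjoining solutions
repeatedly shows that there is a cardinal $\nu$ such that every element
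of every $\G$-module lies in a $\la$-pure submodule of cardinality at
most $\nu$.

\begin{proof}[Proof of Theorem~\ref{th:cover}]
  Set $N=F|_\G$. The natural map $F(T)\to\Hom(hT,N)$ is bijective for
  $T\in\G$, and hence for all $T$. We view it as an identification. The
  category of pairs has filtered colimits and coproducts. Call a pair
  \emph{reduced} if $hu$ is a monomorphism for every morphism of pairs
  $u$ starting at it.

  \emph{Step 1: Every pair maps to a reduced pair.} Given $(T,y)$, call
  an element of $hT$ \emph{removable} if some morphism of pairs sends
  it to zero. Well-order the elements of $hT$ and build a chain of
  pairs, taking colimits at limit stages. At each step, apply a
  morphism that kills the image of the next element if that image is
  removable. This yields $(T,y)\to(T',y')$ such that an element of $hT$
  with removable image in $hT'$ has image zero. Repeat this
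  construction $\la$ times. The colimit is reduced because $h$
  preserves colimits of $\la$-chains.

  \emph{Step 2: The reduced pairs form a set up to isomorphism.} Let
  $(T,y)$ be reduced, put $M=hT$, and fix $G\in\G$. Let $(P,p)$ run
  through a representative set of modules $P$ of cardinality at most
  $\nu$ with an element $p\in P(G)$. Consider the subgroups
  \[M_{P,p}=\{v(p)\mid v\colon P\to M\}\quad\text{and}\quad
    M'_{P,p}=\{v(p)\mid v\colon P\to M,\ yv=0\}\]
  of $M(G)$. The group $M_{P,p}/M'_{P,p}$ is a subquotient of
  $\Hom(P,N)$. So it embeds into a divisible group $Q_{P,p}$ of
  cardinality at most $|\Hom(P,N)|+\aleph_0$. Extend
  $M_{P,p}\to Q_{P,p}$ to $M(G)$. It suffices to show that the
  resulting map $M(G)\to\prod Q_{P,p}$ is injective, since this bounds
  the cardinality of $M$.

  Let $a$ be in the kernel, and choose a $\la$-pure embedding
  $\iota\colon P\to M$ with $\iota(p)=a$. Then $a\in M_{P,p}$, hence
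  $a\in M'_{P,p}$. So there is $v\colon P\to M$ with $yv=0$ and
  $v(p)=a$. The embedding $(v,\iota)\colon P\to M\oplus M$ is
  $\la$-pure because $\iota$ is. Each morphism from a
  $\la$-presentable module to its cokernel therefore factors through
  $h(T\oplus T)$, and then through a representable module. Thus the
  cokernel is of the form $hT'$. The morphism
  $(y,0)\colon M\oplus M\to N$ induces $y'\colon hT'\to N$. The
  diagonal $M\to M\oplus M$ now induces a morphism $(T,y)\to(T',y')$
  that kills $a$. Hence $a=0$.

  \emph{Step 3.} Map the coproduct of a representative set of reduced
  pairs to a reduced pair $(X,x)$. Then every pair maps to $(X,x)$.
  Suppose that $u$ is a non-invertible endomorphism of $(X,x)$. Then
  $hu$ is a monomorphism but not an epimorphism. For any ordinal $\rho$
  we obtain a chain $(X_\xi)_{\xi\leq\rho}$ of copies of $(X,x)$: use
  $u$ at successor steps, and at limit steps map the colimit of the
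  earlier terms to $(X,x)$. The functor $h$ takes all transition
  morphisms to monomorphisms. So the images of the $hX_\xi$ in
  $hX_\rho=hX$ increase strictly. This is impossible for large $\rho$.
\end{proof}

\subsection*{An extension property}
The following variant of Wakamatsu's lemma is the only place where we
exploit minimality in the proof of Theorem~\ref{th:closed}.

\begin{lemma}\label{le:extend}
  Let $(X,x)$ be a projective cover of an additive functor $F$ that
  takes colimits over a directed poset $D$ to limits. Let
  $\Delta\colon K\to K_\infty$ be the colimit of a directed system
  $(K\to K_d)_{d\in D}$ of inclusions of direct summands. Suppose that
  $k\colon K\to X$ and $y\in F(K_\infty)$ satisfy $F(k)x=F(\Delta)y$.
  Then there is $k'\colon K_\infty\to X$ with $k'\Delta=k$ and
  $F(k')x=y$.
\end{lemma}
\begin{proof}
  Write $K_d=K\oplus K'_d$. The pushout $Z_d$ of
  $X\leftarrow K\to K_d$ exists and equals $X\oplus K'_d$, and
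  $F(Z_d)=F(X)\times_{F(K)}F(K_d)$. Thus $x$ and $y$ define an element
  $z\in F(Z)$, where $Z=\colim Z_d$. We obtain morphisms
  $a\colon(X,x)\to(Z,z)$ and $b\colon(K_\infty,y)\to(Z,z)$ with
  $ak=b\Delta$. Choose $r\colon(Z,z)\to(X,x)$. Then $ra$ is invertible,
  and we take $k'=(ra)^{-1}rb$.
\end{proof}

\section{Chains and trees}\label{se:trees}

\subsection*{Obstructions}
Let $\theta$ be a regular cardinal. A \emph{$\theta$-obstruction} for
$S\subseteq\Hom_\A(-,Y)$ is a chain $T_\bullet=(T_i)_{i<\theta}$ with
colimit $(\tau_i\colon T_i\to T)$, together with a morphism
$f\colon T\to Y$ such that $f\notin S$ and $f\tau_i\in S$ for all $i$.

If $S$ is not closed, then it has an obstruction. Indeed, an infinite
directed poset is the union of a well-ordered chain of directed subsets
of smaller cardinality \cite[Lemma~1.6]{AR}. Apply this to a poset $D$
of least cardinality such that $S$ is not $D$-closed, and pass to a
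cofinal subchain of regular length.

\subsection*{Flags}
We consider inverse systems $W=(W_i)_{i<\theta}$ of abelian groups. An
abelian group is viewed as a constant system. Let $\bbZ[i]$ be the
system that is $\bbZ$ in degrees $j\leq i$ and zero elsewhere, so that
$\Hom(\bbZ[i],W)=W_i$. A \emph{flag} is a system that is given by a
descending chain of subgroups of a torsion-free group $W_0$, with each
$W_0/W_i$ torsion-free.

Flags are closed under filtered colimits, and each flag is obtained
from finite sums of the $\bbZ[i]$ by filtered colimits. To see the
latter, intersect $W$ with the finitely generated subgroups of $W_0$.
Each intersection has a basis adapted to the chain. It is therefore a
finite sum of systems that are $\bbZ$ on an initial segment of $\theta$
and zero elsewhere, and these are colimits of chains of the $\bbZ[i]$.
In particular, the flags form a locally finitely presented additive
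category.

Now fix a chain $T_\bullet$ in $\A$. It follows that for each flag $W$
there is an object $W\otimes T_\bullet$ with a natural isomorphism
\begin{equation}\label{eq:adj}
  \Hom_\A(W\otimes T_\bullet,-)\cong\Hom(W,\Hom_\A(T_\bullet,-)).
\end{equation}
The functor $-\otimes T_\bullet$ is additive and preserves coproducts
and filtered colimits. We have $\bbZ[i]\otimes T_\bullet=T_i$ and
$\bbZ\otimes T_\bullet=T$.

\subsection*{The tree construction}
The next proof transfers \v{S}aroch's tree modules, and his form of
Hunter's counting argument \cite[\S3 and Lemma~4.1]{Sa}, to flags. In
this way no products or images in $\A$ are required.

We write $\beth_\theta(\chi)$ for the $\theta$th iterated power of an
infinite cardinal $\chi$. This is a strong limit cardinal $\kappa$ of
cofinality $\theta$, so $\kappa^{<\theta}=\kappa$ and
$\kappa^\theta=2^\kappa$.

\begin{proposition}\label{pr:tree}
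  Let $\a\colon X\to Y$ be a morphism and $(T_\bullet,f)$ a
  $\theta$-obstruction for $S_\a$. Then there are a set $A$ and a
  morphism $e\colon L\to T^{(A)}$, with components
  $e_\eta\colon L\to T$, such that $fe_\eta\in S_\a$ for all $\eta\in A$
  and $f\sigma e\notin S_\a$. Here $\sigma\colon T^{(A)}\to T$ is the
  codiagonal.
\end{proposition}
\begin{proof}
  Choose an infinite $\chi$ with $|\Hom_\A(T_i,X)|\leq\chi$ for all $i$
  and set $\kappa=\beth_\theta(\chi)$. A \emph{node} is a function
  $j\to\kappa$ with $j<\theta$, and $B$ denotes the set of functions
  $\theta\to\kappa$. For $\eta\in B$ let $w_{\eta,i}$ be the
  characteristic function of the set of nodes
  $\{\eta|_j\mid i\leq j<\theta\}$. Let $W_0$ be the group of
  integer-valued functions generated by all $w_{\eta,i}$, and let $W_i$
  consist of those functions in $W_0$ that vanish on the nodes of
  length less than $i$. This defines a flag $W$. Set
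  $L=W\otimes T_\bullet$.

  For $w\in W_i$ and $\eta\in B$, the function $j\mapsto w(\eta|_j)$ is
  a finite linear combination of the characteristic functions of the
  intervals $[l,\theta)$ with $l\geq i$. Taking coefficients gives a
  morphism $W\to\bigoplus_{l<\theta}\bbZ[l]$. Summing them gives
  $\e_\eta\colon W\to\bbZ$, the eventual value along $\eta$. Thus
  $e_\eta=\e_\eta\otimes T_\bullet$ factors through
  $\bigoplus_lT_l\to T$, and therefore $fe_\eta\in S_\a$.

  The value $\e_\eta(w_{\zeta,i})$ is $1$ for $\eta=\zeta$ and $0$
  otherwise. So for each $A\subseteq B$ the $\e_\eta$ define a morphism
  $W\to\bbZ^{(A)}$, and hence $e^A\colon L\to T^{(A)}$. Suppose that
  $f\sigma e^A$ factors through $\a$ for every $A$. By \eqref{eq:adj}
  there are morphisms $\psi^A\colon W\to\Hom_\A(T_\bullet,X)$ such that
  \[\a\,\psi^A_i(w_{\eta,i})=
    \begin{cases}f\tau_i&\text{if }\eta\in A,\\
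      0&\text{otherwise.}\end{cases}\]
  For $i<j$ the element $w_{\eta,i}-w_{\eta,j}\in W_i$ depends only on
  $i$ and $\eta|_j$. There are $\kappa$ such elements, so there are at
  most $2^\kappa$ possibilities for the family of their images under
  the maps $\psi^A_i$. But $B$ has $2^{2^\kappa}$ subsets. Hence two
  subsets $A\neq A'$ give the same family, and we may assume that there
  is $\eta\in A\setminus A'$. The morphisms
  \[u_i=(\psi^A_i-\psi_i^{A'})(w_{\eta,i})\colon T_i\lto X\]
  are then compatible and satisfy $\a u_i=f\tau_i$. Thus $f$ factors
  through $\a$, a contradiction.
\end{proof}

\begin{corollary}\label{co:small}
  If $\C$ consists of small objects, then each submodule
  $H\subseteq\Hom_\A(\C,Y)$ that is realised by some morphism is
  closed.
\end{corollary}
\begin{proof}
  Otherwise Proposition~\ref{pr:tree} applies to $S_\a=S_H$. For
  $c\colon C\to L$ with $C\in\C$, the morphism $f\sigma ec$ is a finite
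  sum of morphisms $fe_\eta c$, and so lies in $H$. This means that
  $f\sigma e\in S_H$, a contradiction.
\end{proof}

\subsection*{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  If $H$ is closed, then $S_H$ has a projective cover by
  Theorem~\ref{th:cover}. This is a right minimal morphism realising
  $H$. Any two such morphisms factor through each other and are
  therefore isomorphic.

  Condition (3) makes every submodule closed, so it implies (1).
  Clearly (1) implies (2).

  Assume (2). Let $Y=\coprod Y_i$, and let $H$ consist of the morphisms
  that factor through a finite subcoproduct. Choose $\a$ realising $H$.
  Each inclusion $Y_i\to Y$ factors through $\a$, and hence so does
  $\id_Y$. Thus $H=\Hom_\A(\C,Y)$, which says that the objects in $\C$
  are small. Next let $Y=\colim Y_d$ be a filtered colimit, and let $H$
  consist of the morphisms that factor through some $Y_d\to Y$. Then
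  $H$ is closed by Corollary~\ref{co:small}. Since each $Y_d\to Y$ lies
  in $S_H$, so does $\id_Y$. Again $H=\Hom_\A(\C,Y)$, and this is (3).

  The final assertion follows from Lemma~\ref{le:wfp}.
\end{proof}

\section{Means and ultrafilters}\label{se:ultra}

A set $\cU$ of ultrafilters on a set $I$ is called
\emph{$\theta$-bounding} if for every function $g\colon I\to\theta$
there are $U\in\cU$ and $i<\theta$ with $\{t\mid g(t)\leq i\}\in U$. A
single ultrafilter has this property precisely when it is
$\theta$-indecomposable. We show that a failure of the criterion in
Theorem~\ref{th:closed} produces many small $\theta$-bounding sets, and
then that these cannot exist. All filters are proper.

\subsection*{From morphisms to ultrafilters}
The point of the next result is that $\mu$ does not depend on the
filter.

\begin{proposition}\label{pr:ultra}
  Let $\a\colon X\to Y$ be right minimal. Suppose that $S_\a$ is not
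  closed, but is $D$-closed for every $\la$-directed $D$. Let $\theta$
  be least such that $S_\a$ has a $\theta$-obstruction. Then there is
  an infinite cardinal $\mu$ with the following property: for every
  $\la$-complete filter $\cF$ on any set, there is a $\theta$-bounding
  set of at most $\mu$ ultrafilters, each containing $\cF$.
\end{proposition}
\begin{proof}
  \emph{Step 1: A chain of cosets.} Fix a $\theta$-obstruction
  $(T_\bullet,f)$ and define an inverse system $E$ by
  \[E_i=\{(u,n)\in\Hom_\A(T_i,X)\oplus\bbZ\mid \a u=nf\tau_i\}.\]
  By Theorem~\ref{th:cover} the functor $\Hom(-,E)$ on the category of
  flags has a projective cover $q\colon P\to E$. Let
  $\e\colon P\to\bbZ$ be the second component of $q$. Its kernel $K$ is
  a flag.

  Each map $P_i\to E_i$ is surjective, since $\bbZ[i]$ is a flag. As
  $f\tau_i\in S_\a$, there is $p_i\in P_i$ with $\e(p_i)=1$. No element
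  $p\in\bigcap_iP_i$ satisfies $\e(p)=1$, because its images under $q$
  would give a factorisation of $f$ through $\a$. Putting
  $c_i=p_i-p_0$, we obtain a descending chain of cosets $c_i+K_i$ in
  $K_0$ with
  \begin{equation}\label{eq:empty}
    \bigcap_{i<\theta}(c_i+K_i)=\varnothing.
  \end{equation}

  \emph{Step 2: Means.} Let $\cF$ be a filter on $I$. An
  \emph{$\cF$-mean} is a homomorphism $\p\colon K_0^I\to K_0$ that maps
  $K_i^I$ into $K_i$ for all $i$, sends each constant function to its
  value, and kills each function vanishing on a set in $\cF$. We claim
  that an $\cF$-mean exists when $S_\a$ is $D$-closed for
  $D=(\cF,\supseteq)$.

  For $A\in\cF$ the diagonal $K\to K^A$ is the inclusion of a direct
  summand. Let $\Delta\colon K\to K^I/\cF$ be the colimit of these
  morphisms. The first component of $q|_K$ corresponds to a morphism
  $k\colon K\otimes T_\bullet\to X$ with $\a k=0$. Apply
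  Lemma~\ref{le:extend} to the projective cover $(X,\a)$ of $S_\a$,
  with $y=0$. It extends $k$ to $k'\colon(K^I/\cF)\otimes T_\bullet\to X$
  with $\a k'=0$. Via \eqref{eq:adj} we obtain a morphism
  $(k',0)\colon K^I/\cF\to E$ that extends $q|_K$. Now apply the same
  lemma to the projective cover $q$ and the inclusion $K\to P$. It
  extends the inclusion to $\p\colon K^I/\cF\to P$ with $q\p=(k',0)$.
  Then $\e\p=0$, so $\p$ is a retraction of $\Delta$. This proves the
  claim.

  The claim applies to every $\la$-complete filter. By the choice of
  $\theta$ it also applies to the filter generated by the final
  segments of a limit ordinal $i<\theta$, since these contain a cofinal
  chain of length $\cf(i)$. We deduce:
  \begin{equation}\label{eq:short}
    \parbox{.8\textwidth}{For $i<\theta$, each descending chain of
      cosets $(a_j+K_j)_{j<i}$ in $K_0$ has a common element.}
  \end{equation}
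  This is clear unless $i$ is a limit ordinal. In that case take the
  mean of $(a_j)_{j<i}$, and use that $a_l-a_j\in K_j$ for $l\geq j$.

  \emph{Step 3: The ultrafilters.} Set $\mu=\theta+2^{|K_0|}$. Let
  $\cF$ be a $\la$-complete filter on $I$ and $\p$ an $\cF$-mean. Write
  $K_{<i}=\bigcap_{j<i}K_j$, with $K_{<0}=K_0$. For $A\subseteq I$
  consider the subgroup
  \[V_i(A)=\{\p(w)\mid w\colon I\to K_{<i}\text{ vanishes outside }A\}
    \subseteq K_{<i}.\]
  We have $V_i(A\cup A')=V_i(A)+V_i(A')$ and $V_i(I)=K_{<i}$, while
  $V_i(A)=0$ when $I\setminus A\in\cF$. So for each proper subgroup
  $N\subsetneq K_{<i}$ the sets $I\setminus A$ with $V_i(A)\subseteq N$
  form a filter containing $\cF$. Extend it to an ultrafilter
  $U_{i,N}$. This gives at most $\mu$ ultrafilters, and we show that
  they form a $\theta$-bounding set.

  Suppose that $g\colon I\to\theta$ witnesses the contrary, and put
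  $A_i=\{t\mid g(t)>i\}$. Then
  \begin{equation}\label{eq:full}
    V_i(A_i)=K_{<i}\qquad\text{for all }i<\theta,
  \end{equation}
  since otherwise $I\setminus A_i$ belongs to $U_{i,N}$ for
  $N=V_i(A_i)$. We construct functions $w_i\colon I\to K_0$ by
  recursion on $i<\theta$ such that
  \begin{enumerate}
  \item[(a)] $w_i-w_j\in K_j^I$ for $j<i$,
  \item[(b)] $w_i(t)=w_{g(t)}(t)$ whenever $g(t)<i$, and
  \item[(c)] $\p(w_i)=c_i$.
  \end{enumerate}
  Assume that $w_j$ is given for $j<i$. If $g(t)<i$, set
  $w'(t)=w_{g(t)}(t)$. Otherwise use \eqref{eq:short} to choose $w'(t)$
  in all the cosets $w_j(t)+K_j$ with $j<i$. Then $w'-w_j\in K_j^I$ for
  all $j<i$, and therefore $\p(w')\in c_j+K_j=c_i+K_j$. Thus
  $c_i-\p(w')\in K_{<i}$. By \eqref{eq:full} this element equals
  $\p(z)$ for some $z\colon I\to K_{<i}$ vanishing outside $A_i$. Then
  $w_i=w'+z$ satisfies (a)--(c).

  Finally set $w(t)=w_{g(t)}(t)$. By (a) and (b) we have
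  $w-w_i\in K_i^I$ for all $i$. Hence $\p(w)\in c_i+K_i$ for all $i$,
  contradicting \eqref{eq:empty}.
\end{proof}

\subsection*{Restrictions on bounding sets}
Fix a regular cardinal $\theta$ and an infinite cardinal $\mu$. Given a
set $\cU$ of ultrafilters on $I$, we say that a family of sets
$(s_t)_{t\in I}$ \emph{covers} $x$ if $\{t\mid x\in s_t\}$ belongs to
every $U\in\cU$. The inductive step in the next proof is modelled on
the Kuratowski--Sierpi\'nski characterisation of $\aleph_n$.

\begin{lemma}\label{le:bound}
  Let $\rho$ be the $n$th successor $\theta^{+n}$ for some $n<\omega$,
  or let $\theta=\omega$ and $\rho=\beth_\beta$ for some
  $\beta<\omega_1$. Then there is a cardinal $\chi$ with the following
  property: for any $\theta$-bounding set $\cU$ of at most $\mu$
  ultrafilters on any set $I$, each family $(s_t)_{t\in I}$ with
  $|s_t|\leq\rho$ covers fewer than $\chi$ elements.
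\end{lemma}
\begin{proof}
  We may rename elements, and we may delete elements from all $s_t$. So
  we consider a set $Z$ of covered elements with $s_t\subseteq Z$ for
  all $t$, and have to bound $|Z|$.

  \emph{The case $\rho=\theta$.} Let $\kappa=\beth_\theta(\mu)$, and
  suppose that $Z$ is the set of all functions $\theta\to\kappa$.
  Well-order each $s_t$ in type at most $\theta$. For $x\in s_t$ choose
  $g_x(t)<\theta$ such that $x$ differs below $g_x(t)$ from each of its
  predecessors in $s_t$. For $x\notin s_t$ put $g_x(t)=0$. There are
  $U_x\in\cU$ and $i_x<\theta$ with $\{t\mid g_x(t)\leq i_x\}\in U_x$.
  There are only $\kappa$ possible triples $(U_x,i_x,x|_{i_x})$, so two
  elements $x\neq y$ have the same triple. Then some $t$ satisfies
  $x,y\in s_t$ and $g_x(t),g_y(t)\leq i_x$. This forces
  $x|_{i_x}\neq y|_{i_x}$, a contradiction. Thus $\chi=\kappa^\theta$
  works.

  \emph{From $\rho$ to $\rho^+$.} Let $\chi$ work for $\rho$, put
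  $\chi'=(\chi+2^\mu)^+$, and suppose that $|Z|>\chi'$ and
  $|s_t|\leq\rho^+$. Well-order each $s_t$ in type at most $\rho^+$.
  Each $U\in\cU$ gives a linear order on $Z$, where $x<_Uy$ if $x$
  precedes $y$ in $s_t$ for $U$-almost all $t$. The subsets of $\cU$
  that are not $\theta$-bounding form a proper ideal, as one sees by
  taking the maximum of two functions. Choose an ultrafilter $\cD$ on
  $\cU$ that is disjoint from this ideal. Define a linear order on $Z$
  by
  \[x<y\quad\iff\quad\{U\in\cU\mid x<_Uy\}\in\cD.\]
  Some $y$ has at least $\chi'$ predecessors. Otherwise any subset of
  cardinality $\chi'$ would be cofinal, and $|Z|\leq\chi'$. Among these
  predecessors, $\chi'$ many elements $x$ give the same set
  $\cU'=\{U\mid x<_Uy\}$, and $\cU'$ is $\theta$-bounding. Let $s'_t$
  be the set of predecessors of $y$ in $s_t$, taken to be empty if
  $y\notin s_t$. Then $|s'_t|\leq\rho$, and $(s'_t)$ covers $\chi'$
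  elements with respect to $\cU'$. This contradicts the choice of
  $\chi$.

  \emph{The case $\theta=\omega$ and $\rho=\beth_\beta$.} Any sets
  $A_0,A_1,\ldots$ in $\bigcap\cU$ have a common element. Otherwise
  $t\mapsto\min\{n\mid t\notin A_n\}$ would show that $\cU$ is not
  $\omega$-bounding. So $\bigcap\cU$ is contained in a countably
  complete filter $\cF$. For a non-empty set $M$ let $b(M)$ be the
  cardinality of the reduced power $M^I/\cF$. Then
  \[b(2)\leq 2^\mu,\qquad
    b\Big(\prod_{n<\omega}M_n\Big)\leq\prod_{n<\omega}b(M_n),\qquad
    b(2^M)\leq b(2)^{b(M)}.\]
  The first inequality holds because a subset of $I$ is determined
  modulo $\cF$ by the members of $\cU$ that contain it. The second
  follows from countable completeness. For the third, note that
  pointwise evaluation embeds $(2^M)^I/\cF$ into the set of maps
  $M^I/\cF\to 2^I/\cF$. Induction on $\beta<\omega_1$ now gives a bound
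  for $b(\beth_\beta)$ that depends only on $\mu$ and $\beta$. Finally,
  injections $s_t\to\beth_\beta$ induce an injection of $Z$ into
  $(\beth_\beta)^I/\cF$.
\end{proof}

\begin{lemma}\label{le:nr}
  Let $\nu>\mu$ be regular, with a non-reflecting stationary subset
  $\Sigma$ that consists of ordinals of cofinality $\theta$. Let $\cU$
  be a set of at most $\mu$ ultrafilters on $\nu$, each containing all
  final segments. Then $\cU$ is not $\theta$-bounding.
\end{lemma}
\begin{proof}
  For $\delta\in\Sigma$ choose a strictly increasing cofinal map
  $\eta_\delta\colon\theta\to\delta$. We use the well-known fact that
  for each $t<\nu$ there is $h_t\colon\Sigma\cap t\to\theta$ such that
  the tails $\{\eta_\delta(i)\mid i\geq h_t(\delta)\}$ are pairwise
  disjoint. This is shown by induction on $t$. When a new $\delta$ is
  added, shorten the earlier tails so that they miss the image of
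  $\eta_\delta$; each meets it in fewer than $\theta$ points. For a
  limit $t$, choose a closed unbounded subset of $t$ that contains $0$
  and misses $\Sigma$. Each $\delta\in\Sigma\cap t$ lies between two
  consecutive points $\gamma<\gamma'$ of this subset. Take the tail
  given by $h_{\gamma'}$ and shorten it so that it lies above $\gamma$.

  Suppose that $\cU$ is $\theta$-bounding. For each $\delta\in\Sigma$
  there are $U_\delta\in\cU$ and $i_\delta<\theta$ such that
  $\{t>\delta\mid h_t(\delta)\leq i_\delta\}\in U_\delta$. By Fodor's
  lemma, $\eta_\delta(i_\delta)$ is constant on a set of cardinality
  $\nu$. This set contains $\delta\neq\delta'$ with
  $U_\delta=U_{\delta'}$. Then for some $t>\delta,\delta'$ the two
  tails given by $h_t$ intersect, a contradiction.
\end{proof}

\subsection*{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{th:closed}]
  Closed submodules are realised by Theorem~\ref{th:main}, and the
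  converse in case (1) is Corollary~\ref{co:small}. In the other cases,
  suppose that a right minimal morphism $\a\colon X\to Y$ realises a
  submodule that is not closed. Let $\theta$ be least such that $S_\a$
  has a $\theta$-obstruction.

  (2) Put $\rho=\theta^{+n}$ and $\la=\rho^+$. The objects in $\C$ are
  $\la$-presentable. Take $\mu$ from Proposition~\ref{pr:ultra} and
  then $\chi$ from Lemma~\ref{le:bound}. Let $I$ be the set of subsets
  of $\chi$ of cardinality at most $\rho$. The sets
  $\{t\in I\mid t\supseteq t_0\}$ with $t_0\in I$ generate a
  $\la$-complete filter. With respect to the $\theta$-bounding set
  provided by Proposition~\ref{pr:ultra}, the family $s_t=t$ covers
  every element of $\chi$. This contradicts Lemma~\ref{le:bound}.

  (3) The same argument with $\rho=\beth_\beta$ shows that
  $\theta\neq\omega$. So $S_\a$ is $\omega$-closed. Let $K=\Ker\a$ and
  apply Lemma~\ref{le:extend} to the inclusion $K\to X$, the diagonals
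  $K\to K^{[n,\omega)}$, and $y=0$. It follows that $K$ is a direct
  summand of $K^\omega/K^{(\omega)}$. In the latter module every
  finitely solvable countable system of linear equations is solvable,
  by diagonalisation. Over a countable ring this implies
  pure-injectivity \cite[Chapter~7]{JL}. A morphism with pure-injective
  kernel is right determined by a set of finitely presented modules
  \cite[Proposition~1.13]{Kr}. Thus $S_\a$ is closed, a contradiction.

  (4) Choose $\la$ such that the objects in $\C$ are $\la$-presentable,
  and take $\mu$ from Proposition~\ref{pr:ultra}. By (NR) there is
  $\nu>\la+\mu$ as in Lemma~\ref{le:nr}. The final segments of $\nu$
  generate a $\la$-complete filter, so that lemma contradicts
  Proposition~\ref{pr:ultra}.
\end{proof}

\section{Pure-injective modules}\label{se:pinj}

Let $\la$ be regular. A module is \emph{$\la$-pure-injective} if a
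system of linear equations with constants in it is solvable whenever
all subsystems of cardinality less than $\la$ are solvable.
Equivalently, it is injective with respect to $\la$-pure embeddings
\cite[\S4]{CS}. For $\la=\aleph_0$ this is the usual pure-injectivity.

\begin{lemma}\label{le:triangular}
  Suppose that some ring $R$ has a $\la$-pure-injective right module
  $K$ that is not pure-injective. Then there are a ring $\La$ and a set
  $\C$ of $\la$-presentable $\La$-modules such that a right minimal
  morphism realises a submodule of some $\Hom_\La(\C,Y)$ that is not
  closed.
\end{lemma}
\begin{proof}
  Let $\La=\left(\begin{smallmatrix}\bbZ&K\\0&R\end{smallmatrix}\right)$
  and let $X=(\bbZ\ \ K)$ be its first row. Then $K$ is a submodule of
  $X$ on which $\La$ acts through the surjection $\La\to R$. So $K$ is
  $\la$-pure-injective and not pure-injective over $\La$. The
  projection $\a\colon X\to Y=X/K$ is right minimal, because
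  $\End_\La(X)=\bbZ$ acts faithfully on $Y$.

  Let $\C$ be a representative set of $\la$-presentable modules and
  $H=\Image\Hom_\La(\C,\a)$. For $f\in S_H(T)$, the pullback of $\a$
  along $f$ gives a $\la$-pure exact sequence $0\to K\to T'\to T\to 0$.
  This splits, so $f$ factors through $\a$. Thus $\a$ realises $H$. If
  $H$ were closed, then $\a$ would be right determined by the finitely
  presented modules. But a right minimal morphism of this kind has a
  pure-injective kernel \cite[Proposition~1.13]{Kr}.
\end{proof}

Together with Theorem~\ref{th:closed} this has the following
consequence.

\begin{corollary}\label{co:pinj}
  Over any ring and for each $n<\omega$, every
  $\aleph_n$-pure-injective module is pure-injective. If \textup{(NR)}
  holds, then every $\la$-pure-injective module is pure-injective, for
  each regular $\la$.\qed
\end{corollary}

It is known that a strongly compact cardinal $\la$ yields
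$\la$-pure-injective modules that are not pure-injective; see
\cite[\S6]{CS}. We need an example that survives when $\la$ becomes the
continuum. The treatment of ultrafilters in ccc extensions goes back to
Prikry, and \cite{Je} contains the set-theoretic background.

\begin{proof}[Proof of Theorem~\ref{th:large}]
  We work in a ccc extension, possibly trivial, of a model $V$ in which
  $\la$ is strongly compact. Then $\la$ is still regular, and adding
  $\la$ Cohen reals gives $\la=2^{\aleph_0}$. Let
  $R=\bbF_2^{\omega_1}$ and let $K$ be the ideal of functions with
  countable support. If $e_i$ denotes the characteristic function of
  $\{i\}$, then the system $xe_i=e_i$ ($i<\omega_1$) is finitely
  solvable but not solvable in $K$. By Lemma~\ref{le:triangular} it
  remains to show that $K$ is $\la$-pure-injective.

  Take a system of equations in variables $x_v$, indexed by an ordinal
  $\gamma\geq\la$, whose subsystems of cardinality less than $\la$ are
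  solvable. In $V$, let $I$ be the set of subsets of $\gamma$ of
  cardinality less than $\la$, and choose a $\la$-complete ultrafilter
  $U_0$ on $I$ that contains $\{t\mid\xi\in t\}$ for each $\xi<\gamma$.
  In the extension, enlarge $U_0$ to an ultrafilter $U$. For $t\in I$
  let $(a^t_v)_v$ solve the equations indexed by $t$. Define $a_v\in R$
  by letting $a_v(i)$ be the value taken by $a_v^t(i)$ for $U$-almost
  all $t$. Then $(a_v)_v$ solves the whole system in $R$.

  Fix $v$ and let $g(t)<\omega_1$ bound the support of $a^t_v$. By the
  countable chain condition, $g$ is bounded pointwise by a function
  $I\to\omega_1$ in $V$. That function is constant on a set in $U_0$.
  Hence $a_v$ has bounded support and lies in $K$.
\end{proof}

\section{Almost split morphisms}

A morphism $\a\colon X\to Y$ is \emph{right almost split} if $S_\a$
consists precisely of the morphisms that are not retractions. This
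holds if and only if $\End_\A(Y)$ is local and $\a$ realises
$\rad\End_\A(Y)$ for $\C=\{Y\}$ \cite[\S II.2]{Au}. For locally
finitely presented categories the following is due to \v{S}aroch
\cite[\S4]{Sa}.

\begin{corollary}
  An object $Y$ of a Grothendieck category is the codomain of a right
  almost split morphism if and only if it is finitely presented and its
  endomorphism ring is local.
\end{corollary}
\begin{proof}
  The condition is sufficient by Theorem~\ref{th:main}. Conversely, let
  $\a\colon X\to Y$ be right almost split. Suppose that $S_\a$ is not
  closed, and take $f$ and $e\colon L\to T^{(A)}$ as in
  Proposition~\ref{pr:tree}. Then $f\sigma ec=\id_Y$ for some
  $c\colon Y\to L$. For a finite subset $A'\subseteq A$ let $Y_{A'}$ be
  the preimage of $T^{(A')}$ under $ec$. On this subobject $\id_Y$
  agrees with $r=\sum_{\eta\in A'}fe_\eta c$, which lies in
  $\rad\End_\A(Y)$. As $\id_Y-r$ is invertible, we have $Y_{A'}=0$. But
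  $Y$ is the directed union of the $Y_{A'}$, and $Y\neq0$. Thus $S_\a$
  is closed.

  Now take a morphism from $Y$ to a filtered colimit $\colim T_d$, and
  let $Y_d\to Y$ be the pullback of $T_d\to\colim T_d$. Then
  $Y=\colim Y_d$, because filtered colimits are exact. Since $S_\a$ is
  closed and does not contain $\id_Y$, some $Y_d\to Y$ is a retraction.
  So the given morphism factors through $T_d$, and $Y$ is finitely
  presented by Lemma~\ref{le:wfp}.
\end{proof}

\end{document}
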